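\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fthm}{Theorem}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tI}{\mathtt I}
\newcommand{\tJ}{\mathtt J}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\hS}{\widehat S}
\newcommand{\bS}{\overline S}
\newcommand{\cox}{\mathsf h}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Mb}{\overline{\mathcal M}}

\title{On small quantum Chern characters of flag manifolds}
\author{Claude}
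\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ke, Li and Song asked whether the Chern character lifts to a ring homomorphism from small quantum $K$-theory to small quantum cohomology. We settle this question for every flag manifold of Picard number one: a lift exists exactly for projective spaces, quadrics, and the adjoint variety of type $G_2$. For a flag manifold of arbitrary Picard number, each elementary contraction gives an obstruction. The obstructions are Todd classes, which appear as ratios of residues of the eigenvalues of the two equivariant quantum products.
\end{abstract}

\section*{Introduction}

Let $G$ be a simply connected simple complex algebraic group, let $P \subsetneq G$ be a parabolic subgroup, and put $X = G/P$. With rational coefficients, the Chern character $\ch : K(X) \to H^*(X)$ is a ring isomorphism. Its source and target have deformations
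\[
QK(X) = ( K(X)[\![q]\!], \star ) \qquad \text{and} \qquad QH(X) = ( H^*(X)[\![q]\!], * ),
\]
the small quantum $K$-ring~\cite{Giv00,Lee04} and the small quantum cohomology ring. Here $q$ stands for the Novikov variables. A \emph{small quantum Chern character} of $X$ is a ring homomorphism
\[
\varphi : QK(X) \longrightarrow QH(X) \qquad \text{such that} \qquad \varphi(a) \bmod q = \ch ( a \bmod q ) \ \text{ for all } a.
\]
The map $\varphi$ need not be linear over $\Q[\![q]\!]$: a Novikov variable may go to any element of the ideal $(q)$.

The Riemann--Roch theorem of Givental--Tonita~\cite{GT14} identifies the \emph{big} quantum $K$-theory and the big quantum cohomology as $F$-manifolds~\cite[Remark~5.13]{IMT15}, but this identification does not respect the small loci. Ke--Li--Song~\cite[Question~1.1 and diagram~(1.1)]{KLS25} asked whether a small quantum Chern character exists. They constructed one for projective spaces and for point-hyperplane incidence varieties, and outlined an extension to Milnor hypersurfaces. Their maps multiply each Novikov variable by a ratio of Todd classes.

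We answer their question for all flag manifolds of Picard number one.

\begin{fthm}[$\doteq$ Theorem~\ref{main}]\label{fmain}
A flag manifold of Picard number one admits a small quantum Chern character if and only if it is a projective space, a quadric, or the adjoint variety $G_2/P_2$.
\end{fthm}

In particular, the Grassmannian $\Gr(k,n)$ has no small quantum Chern character when $2 \le k \le n-2$ and $n \ge 5$. For arbitrary Picard number we obtain a necessary condition. The types below refer to Dynkin diagrams with one marked node.

\begin{fthm}[$\doteq$ Theorem~\ref{fibers}]\label{ffibers}
Suppose that $G/P$ admits a small quantum Chern character. Then the fiber of each elementary contraction of $G/P$ is a projective space, a quadric, or of one of the types $(B_n,n)$, $(C_n,n)$, $(D_4,2)$, $(G_2,2)$.
\end{fthm}

For flags in $\mathbb C^n$ with successive quotients of dimensions $m_1,\ldots,m_s$, Theorem~\ref{ffibers} says that each pair $(m_j,m_{j+1})$ contains $1$ or equals $(2,2)$. We do not claim that this condition is sufficient, and we leave the classification in higher Picard number open.

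The non-existence proofs use no explicit presentation of either ring. We lift both rings to their equivariant versions and compute the first poles of their eigenvalues along the root hyperplanes, by the localization method of Givental~\cite{Giv96} and Givental--Lee~\cite{GL03}. The two residues differ by a Todd class (Proposition~\ref{poles}). Since $\varphi$ is not equivariant, the main point is to show that these residues survive when the equivariant parameters are set to zero. We deduce this (Proposition~\ref{pure}) from the freeness of ideal subarrangements of Weyl arrangements, due to Sommers--Tymoczko~\cite{ST06} in several types and to Abe--Barakat--Cuntz--Hoge--Terao~\cite{ABCHT16} in general. Proposition~\ref{pure} extends the fact that $H^*(G/P)$ has no derivations of negative degree, proved by Shiga--Tezuka~\cite{ShT87}.

The paper is organized as follows. Section~1 collects what we need on invariants, logarithmic poles, and equivariant quantum products. In Section~2 we construct the obstructions, evaluate them, and produce the maps in the remaining cases. Section~3 checks the result for $\Gr(2,n)$ against the known presentations.

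\section{Preliminaries}

All coefficients are rational, and a class in $H^{2k}$ has degree $k$. For a graded module $M$, we write $\widehat M$ for the product of its graded pieces. A statement about an element of $\widehat M$ holds \emph{in degrees $\le k$} if it holds for each homogeneous component of degree at most $k$.

\subsection{Root systems and invariants}

Fix a maximal torus $T \subset G$ of rank $r$, with roots $\Delta$, positive roots $\Delta_+$, simple roots $\al_i$ and fundamental weights $\varpi_i$ ($i \in \tI$), Weyl group $W$, and Coxeter number $\cox$. We number the nodes as Bourbaki does. A subset $\tJ \subsetneq \tI$ gives a root subsystem $\Delta_\tJ$ with positive part $\Delta_{\tJ,+}$, Weyl group $W_\tJ$, and longest element $w_\tJ$.

Let $P_\tJ$ be the parabolic subgroup with roots $\Delta_\tJ \cup (-\Delta_+)$, and put $X = G/P_\tJ$. The tangent weights at the base point $p \in X$ form the set $\Delta^\tJ := \Delta_+ \setminus \Delta_\tJ$. The irreducible $T$-stable curves through $p$ are the smooth rational curves $C_\beta$ ($\beta \in \Delta^\tJ$) that join $p$ to $s_\beta p$. The class $d(\beta)$ of $C_\beta$ is the image of $\beta^\vee$ in $H_2(X,\Z) = \bigoplus_{i \notin \tJ} \Z \al_i^\vee$; see~\cite{FW04}. The Novikov variable $q_i$ ($i \notin \tJ$) has degree
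\begin{equation}\label{index}
N_i := \sum_{\gamma \in \Delta^\tJ} \langle \gamma, \al_i^\vee \rangle = \langle \rho + w_\tJ \rho, \al_i^\vee \rangle = 1 + \hgt ( w_\tJ \al_i^\vee ),
\end{equation}
where $\rho = \sum_{j \in \tI} \varpi_j$ and $\hgt$ is the height of a coroot.

The elementary contractions of $X$ are the maps $X \to G/P_{\tJ \cup \{i\}}$ ($i \notin \tJ$). The fiber of such a map is the flag manifold of Picard number one of \emph{type} $(D,i)$, where $D$ is the connected component of $\tJ \cup \{i\}$ that contains $i$.

Let $S$ be the symmetric algebra of the rational weight space, and put $S_\tJ := S^{W_\tJ}$. We choose homogeneous generators
\[
S^W = \Q[f_1,\ldots,f_r], \qquad S_\tJ = \Q[y_1,\ldots,y_r],
\]
where $\deg f_1 = 2$, $\deg f_r = \cox$, and $\deg f_k < \cox$ for $k<r$. We include the $\varpi_i$ ($i \notin \tJ$) among the $y_m$. Let $\ga \subset S$ be the ideal generated by $f = (f_1,\ldots,f_r)$. The ring $S_\tJ$ is free over $S^W$, and $\ga \cap S_\tJ = (f) S_\tJ$. Restriction to $p$ identifies $H^*_G(X)$ with $S_\tJ$, and hence $H^*(X)$ with $S_\tJ/(f)$.

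\begin{lem}\label{inj}
Let $\beta \in \Delta$, and let $g \in S$ be homogeneous of degree at most $\cox - 2$. If $\beta g \in \ga$, then $g \in \ga$.
\end{lem}

\begin{proof}
A Coxeter element has a regular eigenvector $v$ whose eigenvalue is a primitive $\cox$-th root of unity~\cite{Kos59}. The invariants $f_1,\ldots,f_{r-1}$ vanish at $v$, so each of their common zeros is $W$-conjugate to a multiple of $v$. Hence $f_1,\ldots,f_{r-1},\beta$ have no common zero except $0$, and they form a regular sequence. For degree reasons $\beta g \in (f_1,\ldots,f_{r-1})$, and the assertion follows.
\end{proof}

\subsection{Vector fields with logarithmic poles}

By a vector field we mean a derivation of the fraction field of $S$. Its degree is the amount by which it raises degrees. Let $\partial_\beta$ be the vector field with $\partial_\beta \la = \langle \la, \beta^\vee \rangle$ for every weight $\la$.

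For $\Psi \subset \Delta_+$, let $E(\Psi)$ be the graded $S$-module of vector fields $\xi$ that are regular away from the hyperplanes $\{\beta = 0\}$ ($\beta \in \Psi$), and that have the form
\[
\xi = g\, \frac{\partial_\beta}{\beta} + \xi' \qquad (g \text{ and } \xi' \text{ without a pole along } \beta)
\]
for each $\beta \in \Psi$. We set $\res_\beta\, \xi := g|_{\beta = 0}$. This is a rational function whose denominator is a product of roots. The completion $\widehat E(\Psi)$ has the same description over $\hS$. The Jacobians of $f$ and of $y$ are, up to scalars, the products of the roots in $\Delta_+$ and in $\Delta_{\tJ,+}$. A computation at the generic point of each root hyperplane therefore gives
\begin{equation}\label{saito}
E(\Delta_+) = \bigoplus_k S \frac{\partial}{\partial f_k}, \qquad E(\Delta_{\tJ,+}) = \bigoplus_m S \frac{\partial}{\partial y_m}.
\end{equation}

The invariant inner product identifies $E(\Psi)$ with the module of logarithmic $1$-forms of the arrangement defined by $\Psi$. That module is dual to the module of logarithmic derivations~\cite{Sai80}. We call $\Psi$ an \emph{ideal} if $\{\beta^\vee \mid \beta \in \Psi\}$ is a lower ideal in the poset of positive coroots. Applied to the dual root system, the main theorem of~\cite{ABCHT16} reads as follows.

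\begin{thm}[Abe--Barakat--Cuntz--Hoge--Terao~\cite{ABCHT16}]\label{free}
Let $\Psi$ be an ideal. Put $n_0 := r$ and $n_m := \# \{ \beta \in \Psi \mid \hgt\, \beta^\vee = m \}$ for $m \ge 1$. Then $E(\Psi)$ is a free $S$-module with $n_m - n_{m+1}$ generators of degree $-m-1$ for each $m \ge 0$.
\end{thm}

\subsection{Equivariant quantum products}

Let $\Mb_{n,d}$ be the moduli stack of $n$-pointed stable maps of genus zero and class $d$ to $X$. It is smooth and proper of dimension $\dim X + \deg q^d + n - 3$; see~\cite{FP97}. For equivariant $K$-classes we put $\langle a_1,\ldots,a_n \rangle_d := \chi ( \Mb_{n,d}, \prod_j \mathrm{ev}_j^* a_j )$. The product $\star$ is defined by
\begin{equation}\label{star}
(\!(a \star b, c)\!) = \sum_{d \ge 0} q^d \langle a,b,c \rangle_d, \qquad (\!(a,b)\!) := \chi(X,ab) + \sum_{d>0} q^d \langle a,b \rangle_d .
\end{equation}

Let $L$ be the cotangent line at the second marked point of $\Mb_{2,d}$, and put $\psi := c_1(L)$. For $b \in K_T(X)$ and for $b \in H_T^*(X)$ respectively, we set
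\begin{align*}
s^K(b) &:= b|_p + \sum_{d>0} q^d\, \chi \Bigl( \Mb_{2,d}, \frac{\mathrm{ev}_1^* b \cdot \mathrm{ev}_2^* [\cO_p]}{1 - zL} \Bigr),\\
s^H(b) &:= b|_p + \sum_{d>0} q^d \int_{\Mb_{2,d}} \frac{\mathrm{ev}_1^* b \cdot \mathrm{ev}_2^* [p]}{z - \psi}.
\end{align*}
We extend both maps linearly in $z$ and $q$. They are the restrictions to $p$ of the fundamental solutions of the two theories. For $i \notin \tJ$, let $D_i$ be the equivariant first Chern class of the nef line bundle $\cO(\varpi_i)$, let $M_i := [\cO(-\varpi_i)]$, and let $\tau_i$ be the substitution $q_i \mapsto z q_i$.

\begin{thm}[\cite{Giv96} for (1); \cite{IMT15,ACT22} for (2), see also~{\cite[\S1.4]{Kat19}}]\label{qde}
Let $i \notin \tJ$.
\begin{enumerate}
\item For $b \in H_T^*(X)$, we have $( \varpi_i + z q_i \partial_{q_i} )\, s^H(b) = s^H ( D_i * b )$.
\item For $b \in K_T(X)$, we have $e^{-\varpi_i}\, \tau_i\, s^K(b) = s^K ( A_i(z)\, b )$. Here $A_i(z)$ is a power series in $q$ with constant term $M_i$. Its coefficients are endomorphisms of $K_T(X)$ that depend rationally on $z$ and have no pole at $z=1$, and $A_i(1)\, b = M_i \star b$.
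\end{enumerate}
\end{thm}

The equivariant Chern character identifies $K_G(X) \otimes_{R(G)} \hS^W$ with $\hS_\tJ$. The pairing in~\eqref{star} is perfect over $\hS^W[\![q]\!]$ by Nakayama's lemma. Thus $*$ and $\star$ become two $\hS^W[\![q]\!]$-bilinear products on the same module $\hS_\tJ[\![q]\!]$, and both reduce to the ordinary product modulo $q$. Their quotients by $(f)$ are $QH(X)$ and $QK(X)$. From now on, we identify $K(X)$ with $H^*(X)$ through $\ch$.

\begin{lem}[cf.~\cite{BM11}]\label{gr}
For homogeneous $a,b \in S_\tJ$, every term of $a \star b - a * b$ has degree greater than $\deg a + \deg b$.
\end{lem}

\begin{proof}
We apply the equivariant Riemann--Roch theorem~\cite{EG00} to the coarse moduli spaces. The Todd class of such a space is its fundamental class plus terms of lower dimension. Hence $q^d \langle a,b,c \rangle_d$ equals its cohomological counterpart up to terms of higher degree. Likewise $(\!(a,b)\!)$ equals $\int_X ab$ up to terms of higher degree, because $\dim \Mb_{2,d} < \dim X + \deg q^d$. The pairing $\int_X ab$ is perfect over $S^W$, so the assertion follows from~\eqref{star}.
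\end{proof}

Let $R := \Q[\![y,q]\!]$, with its ordinary product. Either quantum product makes $\hS_\tJ[\![q]\!]$ a complete local ring. The continuous homomorphism from $R$ to this ring that fixes each $y_m$ and each $q_i$ is an isomorphism, since it is one on the $q$-adic associated graded rings. Let $\mu^H_k$ and $\mu^K_k$ be the preimages of $f_k$ under these two isomorphisms. Then
\[
QH(X) = R/(\mu^H), \qquad QK(X) = R/(\mu^K), \qquad \mu^H \equiv \mu^K \equiv f \bmod q,
\]
and $\mu^H_k$ is homogeneous of degree $\deg f_k$.

A \emph{substitution} is a continuous ring endomorphism $\Phi$ of $R$ with $\Phi(y_m) \in y_m + (q)$ and $\Phi(q_i) \in (q)$ for all $m$ and $i$. A small quantum Chern character is a local homomorphism, so it is determined by the images of $y$ and $q$. Lifting these images to $R$, we see that the small quantum Chern characters are exactly the maps induced by substitutions $\Phi$ such that
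\begin{equation}\label{lift}
\Phi(\mu^K_k) \in (\mu^H) \qquad (1 \le k \le r).
\end{equation}

Let $\mathbb F$ be the fraction field of $\hS$. By the localization theorem, $V := \hS_\tJ \otimes_{\hS^W} \mathbb F$ is the algebra of $\mathbb F$-valued functions on $X^T$. Its idempotents lift uniquely to any deformation. For $\bullet \in \{H,K\}$, restriction to $p$ therefore lifts uniquely to a homomorphism of $\mathbb F[\![q]\!]$-algebras
\[
\ep^\bullet = \sum_{d \ge 0} q^d \ep^\bullet_d : V[\![q]\!] \longrightarrow \mathbb F[\![q]\!],
\]
where the source carries the corresponding quantum product. We call $\ep^\bullet$ the \emph{eigenvalue} at $p$. The composite map $R \to \mathbb F[\![q]\!]$ is $g \mapsto g(\ep^\bullet(y),q)$, computed by Taylor's formula at $y$. This is clear for polynomials. It extends to power series because each coefficient in $q$ of either map is continuous once a fixed denominator is cleared. In particular,
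\begin{equation}\label{master}
\mu^\bullet ( \ep^\bullet(y), q ) = f.
\end{equation}

\section{A comparison of the two quantum products}

We keep the notation of Section~1.

\subsection{Poles of the eigenvalues}

For $\beta \in \Delta^\tJ$, we put
\[
c_\beta^H := \prod_{\gamma \in \Delta^\tJ \setminus \{\beta\}} \gamma^{-\langle \gamma, \beta^\vee \rangle}, \qquad
c_\beta^K := \prod_{\gamma \in \Delta^\tJ \setminus \{\beta\}} ( 1 - e^{-\gamma} )^{-\langle \gamma, \beta^\vee \rangle}.
\]

\begin{prop}\label{poles}
Let $\bullet \in \{H,K\}$, $a \in \hS_\tJ$, and $d > 0$.
\begin{enumerate}
\item We have $\ep^\bullet_d(a) \in \hS [\, \gamma^{-1} \mid \gamma \in \Delta^\tJ,\ d(\gamma) \le d \,]$.
\item If $d(\beta) = d$, then $\beta\, \ep^\bullet_d(a)$ has no pole along $\beta$, and it agrees with $c^\bullet_\beta\, \partial_\beta a$ on $\{\beta = 0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
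We begin with $K$-theory. Both assertions are $\hS^W$-linear in $a$, since $\partial_\beta f_k$ vanishes on $\{\beta = 0\}$. So we may assume $a \in K_G(X)$. Write $s^K = \sum_d q^d s_d$, and put
\[
n(b) = \sum_d q^d n_d(b) := s^K(b)/s^K(1).
\]

\emph{Step 1: denominators.} We compute $s_d(b)$ by localization. Only the fixed components on which the second marked point maps to $p$ contribute. If this point lies on a contracted component of the curve, then $L$ has weight zero, and $L^l - 1$ is nilpotent for some $l>0$. Otherwise it is a point of total ramification of an $m$-fold cover of some $C_\gamma$ with $m\, d(\gamma) \le d$, and $L^m = e^{-\gamma}$. Hence, for sufficiently divisible $l$,
\begin{equation}\label{denom}
(1 - z^l)^l \prod_{m\, d(\gamma) \le d} ( 1 - z^m e^{-\gamma} ) \cdot s_d(b)
\end{equation}
is a polynomial in $z$. Its coefficients lie in $R(T)$, because $s_d(b) \in R(T)[\![z]\!]$.

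\emph{Step 2: the value at $z=1$.} Theorem~\ref{qde}(2) gives
\begin{equation}\label{riccati}
n ( A_i(z)\, b ) = n ( A_i(z)\, 1 ) \cdot \tau_i\, n(b), \qquad n(1) = 1.
\end{equation}
Suppose that $d$ is minimal such that $n_d$ has a pole at $z=1$, and let $\ell : V \to \mathbb F$ be its leading Laurent coefficient. By~\eqref{riccati}, we have
\begin{equation}\label{linear}
\ell ( M_i b ) = \ell(M_i)\, b|_p + M_i|_p\, \ell(b) \quad (i \notin \tJ), \qquad \ell(1) = 0.
\end{equation}
The classes $M_i$ separate the fixed points. Thus $\ell$ kills the idempotent of each fixed point other than $p$. As it also kills $1$, we get $\ell = 0$, which is absurd.

We may therefore set $z=1$ in~\eqref{riccati}, and we obtain $n(M_i \star b) = n(M_i)\, n(b)$. The map $\ep^K$ satisfies the same equations and has the same constant term. A lowest nonzero coefficient of $n|_{z=1} - \ep^K$ would again satisfy~\eqref{linear}. Hence $n|_{z=1} = \ep^K$.

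Now $n_d(a)$ equals $s_d(a) - a\, s_d(1)$ plus a polynomial in the $s_{d'}(a)$ and $s_{d'}(1)$ with $d' < d$. Since it has no pole at $z=1$, all factors $1-z$ coming from~\eqref{denom} cancel against the numerator in $R(T)[z]$. Setting $z=1$ proves (1).

\emph{Step 3: the residue.} Let $d(\beta) = d$. The factor $1 - z e^{-\beta}$ does not occur in smaller classes. In class $d$ it comes from a single isolated fixed point, namely $C_\beta$ with the marked points $s_\beta p$ and $p$. The tangent space there has character
\[
\chi ( C_\beta, T_X ) - 1 = e^\beta + e^{-\beta} + \sum_{\gamma \in \Delta^\tJ \setminus \{\beta\}} e^\gamma\, \frac{1 - e^{-(\langle \gamma, \beta^\vee \rangle + 1)\beta}}{1 - e^{-\beta}}.
\]
The summand for $\gamma$ is a virtual representation of dimension $\langle \gamma, \beta^\vee \rangle + 1$ whose weights are congruent to $\gamma$ modulo $\beta$. Since $[\cO_p]|_p = \prod_{\gamma \in \Delta^\tJ} (1 - e^{-\gamma})$, this fixed point contributes
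\[
\frac{b|_{s_\beta p}}{1 - z e^{-\beta}} \cdot \frac{U}{1 - e^\beta}
\]
to $s_d(b)$, where $U$ is independent of $z$, has no pole along $\beta$, and agrees with $c_\beta^K$ on $\{\beta = 0\}$.

Put $g(z) := (1 - z e^{-\beta})\, n_d(a)$. By Steps 1 and 2, its denominator is a product of factors $1 + z + \cdots + z^{l-1}$ and $1 - z^m e^{-\gamma}$ with $\gamma \ne \beta$. Hence $g(1)$ and $g(e^\beta)$ have no pole along $\beta$ and agree on $\{\beta = 0\}$. We have
\[
g(1) = (1 - e^{-\beta})\, \ep^K_d(a), \qquad g(e^\beta) = \frac{s_\beta a - a}{1 - e^\beta}\, U.
\]
Since $s_\beta a - a \equiv - \beta\, \partial_\beta a \bmod \beta^2$, this proves (2).

In cohomology, we have $s_d(b) \in S[\![z^{-1}]\!]$, and the factor in front of $s_d(b)$ in~\eqref{denom} becomes $z^l \prod (mz + \gamma)$. By Theorem~\ref{qde}(1), equation~\eqref{riccati} becomes $n(D_i * b) = n(D_i)\, n(b) + z q_i \partial_{q_i} n(b)$. The curve $C_\beta$ contributes $b|_{s_\beta p}\, U / ( (z + \beta)(-\beta) )$, where now $U$ agrees with $c^H_\beta$ on $\{\beta = 0\}$. The three steps go through with $z = 0$ and $z = -\beta$ in place of $z = 1$ and $z = e^\beta$.
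\end{proof}

On $\{\beta = 0\}$ we have $c^K_\beta = t_\beta\, c^H_\beta$, where
\[
t_\beta := \prod_{\gamma \in \Delta^\tJ} \Bigl( \frac{\gamma}{1 - e^{-\gamma}} \Bigr)^{\langle \gamma, \beta^\vee \rangle} = \exp \sum_{k \ge 1} b_k\, \theta_k(\beta), \qquad \theta_k(\beta) := \sum_{\gamma \in \Delta^\tJ} \langle \gamma, \beta^\vee \rangle\, \gamma^k.
\]
Here $\sum_k b_k x^k = \log ( x/(1 - e^{-x}) )$, so $b_k \ne 0$ exactly when $k = 1$ or $k$ is even. The reflection $s_{\al_i}$ permutes $\Delta_+ \setminus \{\al_i\}$, changes the sign of $\langle \gamma, \al_i^\vee \rangle$, and acts trivially modulo $\al_i$. Therefore, for $i \notin \tJ$,
\begin{equation}\label{theta}
\theta_k(\al_i) \equiv \sum_{\gamma \in \Delta_{\tJ,+}} | \langle \gamma, \al_i^\vee \rangle |\, \gamma^k \mod \al_i.
\end{equation}

\subsection{Vector fields of negative degree}

\begin{lem}\label{step}
Let $\Psi$ and $\Psi \setminus \{\beta\}$ be ideals, with $\beta \in \Psi$. Then $E(\Psi)/E(\Psi \setminus \{\beta\})$ is a free $S/(\beta)$-module of rank one, generated in degree $-\hgt\, \beta^\vee - 1$.
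\end{lem}

\begin{proof}
The map $\res_\beta$ embeds the quotient into the fraction field of $S/(\beta)$, so each nonzero element generates a free submodule. By Theorem~\ref{free}, the Hilbert series of the quotient is $t^{-m-1}/(1-t)^{r-1}$, where $m = \hgt\, \beta^\vee$. An element of lowest degree therefore generates it.
\end{proof}

\begin{prop}\label{pure}
For every ideal $\Psi$, the modules $E(\Psi) \cap \ga E(\Delta_+)$ and $\ga E(\Psi)$ agree in negative degrees.
\end{prop}

\begin{proof}
The quotient of the first module by the second is a quotient of $\mathrm{Tor}_1^S ( E(\Delta_+)/E(\Psi), S/\ga )$. We enlarge $\Psi$ to $\Delta_+$ through ideals, one root at a time. By Lemma~\ref{step}, this filters $E(\Delta_+)/E(\Psi)$ by copies of the modules $S/(\beta)$, generated in degrees at least $-\cox$. The module $\mathrm{Tor}_1^S ( S/(\beta), S/\ga )$ is the annihilator of $\beta$ in $S/\ga$, with degrees raised by one. It lives in degrees at least $\cox$ by Lemma~\ref{inj}. Hence the first Tor module vanishes in negative degrees.
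\end{proof}

\subsection{The obstruction of first order}\label{sec:first}

From now on, $\Psi$ denotes the ideal
\[
\Psi := \Delta_{\tJ,+} \cup \{ \beta \in \Delta^\tJ \mid d(\beta) = \al_j^\vee \text{ for some } j \notin \tJ \}.
\]
For $j \notin \tJ$ and $\bullet \in \{H,K\}$, we put
\[
v_j^\bullet := \sum_m \ep^\bullet_{\al_j^\vee}(y_m) \frac{\partial}{\partial y_m}.
\]
By~\eqref{master}, the coefficient of $q_j$ in $\mu^\bullet_k$ is $-v_j^\bullet(f_k)$. By Proposition~\ref{poles} and~\eqref{saito}, we have $v_j^\bullet \in \widehat E(\Psi)$. Its residue along $\beta \in \Delta^\tJ$ is $c_\beta^\bullet$ if $d(\beta) = \al_j^\vee$, and is zero otherwise. The vector field $v_j^H$ is homogeneous of degree $-N_j$.

Let $\Phi$ be a substitution, and fix $i \notin \tJ$. Let $u_j \in \hS_\tJ$ be the coefficient of $q_i$ in $\Phi(q_j)$. Let $\eta \in \widehat E(\Delta_{\tJ,+})$ be the vector field such that $\eta(y_m)$ is the coefficient of $q_i$ in $\Phi(y_m)$. Then the coefficient of $q_i$ in $\Phi(\mu^K_k) - \mu^H_k$ is $\xi(f_k)$, where
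\begin{equation}\label{xi}
\xi := v_i^H + \eta - \sum_{j \notin \tJ} u_j v_j^K \in \widehat E(\Psi).
\end{equation}
All of these vector fields are $W_\tJ$-invariant, since they send each $f_k$ into $\hS_\tJ$. We have
\begin{equation}\label{resxi}
\res_\beta\, \xi = ( 1 - u_i t_\beta )\, c_\beta^H \qquad \text{whenever } d(\beta) = \al_i^\vee.
\end{equation}

\begin{thm}\label{first}
Suppose that $\Phi$ satisfies~\eqref{lift}. Then:
\begin{enumerate}
\item $\xi \in \ga \widehat E(\Delta_+)$, and $\xi \in \ga \widehat E(\Psi)$ in negative degrees;
\item $u_i t_{\al_i} \equiv 1$ modulo $\ga + (\al_i)$ in degrees less than $N_i$;
\item $\theta_k(\al_i) \in S_\tJ + \ga + (\al_i)$ whenever $k < N_i$ and $k$ is $1$ or even.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\Phi(\mu^K) = B \mu^H$, where $B$ is a matrix over $R$. Its constant term $B_0$ with respect to $q$ satisfies $f = B_0 f$. Since $f$ is a regular sequence, we get $B_0 \equiv 1$ modulo $(f)$. Comparing the coefficients of $q_i$, we find $\xi(f_k) \in \ga \hS$ for all $k$. By~\eqref{saito}, this means $\xi \in \ga \widehat E(\Delta_+)$. Proposition~\ref{pure} completes the proof of (1).

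The group $W_\tJ$ permutes the coroots of class $\al_i^\vee$, and the least of them is $\al_i^\vee$. So the greatest is $\beta^\vee$, where $\beta := w_\tJ \al_i$. It follows that $\Psi \setminus \{\beta\}$ is an ideal. By Lemma~\ref{step} and~\eqref{index}, the quotient $E(\Psi)/E(\Psi \setminus \{\beta\})$ is generated by any nonzero element of degree $-N_i$, and $v_i^H$ is such an element. Thus
\[
\res_\beta\, E(\Psi) = ( S/(\beta) ) \cdot c_\beta^H.
\]
Together with (1) and~\eqref{resxi}, this shows that $1 - u_i t_\beta \in \ga + (\beta)$ in degrees less than $N_i$. We apply $w_\tJ$ to obtain (2), and we take logarithms to obtain (3).
\end{proof}

\subsection{Evaluation of the obstruction}

\begin{prop}\label{list}
Suppose that $i \notin \tJ$ satisfies the conclusion of Theorem~\ref{first}(3). Then the fiber of the corresponding contraction is a projective space, a quadric, or of one of the types
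\[
(B_n,n), \quad (C_n,n), \quad (D_4,2), \quad (F_4,1), \quad (F_4,4), \quad (G_2,2).
\]
\end{prop}

\begin{proof}
Let $(D,i)$ be the type of the fiber. We restrict polynomials to the span of the coroots of $D$. This carries $S_\tJ$ and $\ga$ into their counterparts for the fiber. By~\eqref{theta} and~\eqref{index}, it also respects $\theta_k(\al_i) \bmod \al_i$ and $N_i$. So we may assume $\tJ = \tI \setminus \{i\}$. We write $\al := \al_i$ and $N := N_i$, and we let $\theta_k$ be the right-hand side of~\eqref{theta}. We have $N \ge 3$ unless $X = \mathbb P^1$, and $N \ge 7$ in type $E$. Thus every $k$ used below is less than $N$.

We identify $\bS := S/(\al)$ with the symmetric algebra of $\Q \Delta_\tJ$. Let $\la$ be the orthogonal projection of $-\al$ to $\Q \Delta_\tJ$. The class of $\varpi_i$ in $\bS$ is a nonzero multiple of $\la$, so the image of $S_\tJ$ in $\bS$ is
\[
O := \bS^{W_\tJ}[\la].
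\]
Let $\Delta' \subset \Delta_\tJ$ consist of the roots orthogonal to $\al$, and let $W'$ be its Weyl group. Both $\theta_k$ and $O$ are fixed by $W'$. After averaging over $W'$, our hypothesis becomes
\begin{equation}\label{test}
\theta_k \in O + \sum_l f_l\, \bS^{W'}.
\end{equation}
The images of the $f_l$ lie in $O$. For $k \le 2$, condition~\eqref{test} therefore says that $\theta_k \in O$.

\emph{The case where $\tJ$ is disconnected.} For each component $c$ of $\tJ$, there is a constant $\kappa_c$ such that $\sum_{\gamma \in \Delta_{c,+}} (\gamma,x)\, \gamma = \kappa_c\, x$ on $\Q \Delta_c$. It is the Coxeter number of $c$ if all roots of $c$ have square length $2$. The component $\la_c$ of $\la$ is nonzero, and $\theta_1$ is a nonzero multiple of $\sum_c \kappa_c \la_c$. Since $O_1 = \Q \la$, all the $\kappa_c$ must be equal.

This never happens in type $E$, where $\tJ$ is one of
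\[
A_1 A_m \ (m = 4,5,6), \quad A_2 A_1 A_m \ (m = 2,3,4), \quad A_4 A_2, \quad A_4 A_3, \quad D_5 A_1, \quad D_5 A_2, \quad E_6 A_1.
\]
Nor does it happen in type $F_4$, where the constants are $(2, 3/2)$ and $(3,1)$. In the standard coordinates of the classical types, the constants of $A_{m-1}$, $B_m$, $C_m$, $D_m$ are $m$, $2m-1$, $2m+2$, $2m-2$. What remains are the ordinary, orthogonal, and symplectic Grassmannians
\[
\Gr(m,2m), \qquad \OG(m,3m+2), \qquad \IG(m,3m-2).
\]

The space $O_2$ is spanned by $\la^2$ and the quadratic invariants of the components. The element $\la^2$ has terms that mix different components, while $\theta_2$ has none. So $\theta_2$ must be $W_\tJ$-invariant. Its part on the component $A_{m-1}$ is $\sum_{a<m} (x_a - x_m)^2$, which is not symmetric for $m \ge 3$. This leaves the quadric $\Gr(2,4)$ and $\OG(2,8)$, which is of type $(D_4,2)$.

\emph{The case where $\tJ$ is connected.} We must exclude the spinor nodes of $D_n$ ($n \ge 5$) and the end nodes in type $E$. Here $\langle \gamma, \al^\vee \rangle \in \{0,-1\}$ on $\Delta_{\tJ,+}$. For even $k$ we therefore have
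\[
\theta_k + \pi_k = \sum_{\gamma \in \Delta_{\tJ,+}} \gamma^k \in O, \qquad \text{where} \quad \pi_k := \sum_{\gamma \in \Delta' \cap \Delta_+} \gamma^k,
\]
so we may test $\pi_k$ in place of $\theta_k$. In type $E$ we have $\deg f_l \ge 5$ for $l \ge 2$, and in type $E_8$ we have $\deg f_l \ge 8$. Hence only $f_1$ occurs in~\eqref{test} below. We write $p_k$ for the power sums in the standard coordinates.

\smallskip
(a) \emph{Types $(D_n,n)$ with $n \ge 5$, $(E_7,2)$, and $(E_8,2)$.} The system $\Delta'$ is $A_1 A_{n-3}$, $A_2 A_3$, or $A_2 A_4$. Let $g$ and $g'$ be the square norms on its two components. Then $O_2$ is spanned by $\la^2$ and $g + g'$, whereas $\pi_2 = \kappa g + \kappa' g'$ with $\kappa \ne \kappa'$. So~\eqref{test} fails for $k=2$.

\smallskip
(b) \emph{Type $(E_6,2)$.} Here $\Delta_\tJ = A_5$ and $\Delta' = A_2 A_2$. Write the six coordinates as $x + a_j$ and $-x + a'_j$ ($j = 1,2,3$), where $\sum a_j = \sum a'_j = 0$ and $x \in \Q \la$. Let $g_k$ and $g'_k$ be the power sums of the $a_j$ and of the $a'_j$. Then $\bS^{W'} = \Q[x, g_2, g_3, g'_2, g'_3]$. In degree four, the right-hand side of~\eqref{test} is spanned by $x p_3$, $p_4$, and elements of the ideal $(x^2, g_2 + g'_2)$ of $\Q[x,g_2,g'_2]$. The parts of $x p_3$ and $p_4$ that involve $g_3$ or $g'_3$ are $x(g_3 + g'_3)$ and $4x(g_3 - g'_3)$. So neither can occur in an expression for $\pi_4 = \frac92 ( g_2^2 + g_2'^2 )$. As $\pi_4$ is not in that ideal, \eqref{test} fails for $k=4$.

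\smallskip
(c) \emph{Types $(E_{m+1},1)$ with $m = 5,6,7$.} Here $\Delta_\tJ = D_m$, $\Delta' = A_{m-1}$, and $\la \in \Q p_1$. We have $\bS^{W'}_2 \subset O$ and $O_4 \subset \Q[p_1,p_2,p_4]$. On the other hand,
\[
\theta_4 = \sum_{a<b} (x_a + x_b)^4 = (m-8)\, p_4 + 4 p_1 p_3 + 3 p_2^2.
\]
Since $p_1,\ldots,p_4$ are algebraically independent, \eqref{test} fails for $k=4$.

\smallskip
(d) \emph{Type $(E_7,7)$.} Here $\Delta_\tJ = E_6$ and $\Delta' = D_5$. In the coordinates of $D_5$, we have $\bS^{W'}_2 \subset O$ and $O_4 \subset \Q[\la,p_2]$, whereas $\pi_4 = 2 p_4 + 6 p_2^2$. So~\eqref{test} fails for $k=4$.

\smallskip
(e) \emph{Type $(E_8,8)$.} Here $\Delta_\tJ = E_7$ and $\Delta' = E_6$. Let $g$ be the square norm on $E_6$. We have $\bS^{W'}_4 \subset \Q[\la,g] \subset O$, so~\eqref{test} for $k=6$ says that $\pi_6 \in O$. We have $\theta_6 = \sum_\omega (x + \omega)^6$, where $0 \ne x \in \Q \la$ and $\omega$ runs over the $27$ weights of a minuscule representation of $E_6$. Their inner products with one of them are $4/3$, $1/3$, $-2/3$, with multiplicities $1$, $16$, $10$. Hence $\sum_\omega \omega^5 \ne 0$, and the $W_\tJ$-invariant $\theta_6 + \pi_6$ is not even in $\la$. Since $W(E_7)$ has only the degrees $2$ and $6$ in this range, we get
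\[
O_6 = \Q[\la,g]_6 \oplus \Q ( \theta_6 + \pi_6 ).
\]
As $\pi_6$ does not involve $\la$, it can lie in $O$ only if it is a multiple of $g^3$. But $\pi_6/g^3$ takes the value $84/8$ at a root of $E_6$ and the value $16/(4/3)^3$ at a minuscule weight. So~\eqref{test} fails for $k=6$.

\smallskip
Up to diagram automorphisms, this covers all cases.
\end{proof}

\subsection{The four remaining types}

In the rest of this section, $X$ has Picard number one. We drop the index $i$ from $\al_i$, $\varpi_i$, $N_i$, $q_i$, $u_i$, and $v_i^\bullet$, and we regard $d(\beta)$ as an integer. In an $r$-tuple indexed like $f$ (resp.\ like $y$), a term of the $k$-th entry has \emph{excess} $e$ if its degree is $\deg f_k + e$ (resp.\ $\deg y_k + e$). Thus $\mu^H$ and $\ep^H(y)$ have excess zero.

Let $\Phi$ be a substitution, and write $\mu := \Phi(\mu^K) = f + q \mu' + q^2 \mu'' + \cdots$. The Jacobian matrix $Df$ of $f$ with respect to $y$ is invertible over $\mathbb F$. So the equation $\mu(Y,q) = f$ has a unique solution $Y = y + q Y' + q^2 Y'' + \cdots$ over $\mathbb F[\![q]\!]$, and
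\begin{equation}\label{second}
Df(Y') + \mu' = 0, \qquad Df(Y'') + \tfrac12 D^2 f (Y',Y') + D\mu'(Y') + \mu'' = 0.
\end{equation}
These equations are homogeneous, and $\det Df$ is a product of roots. Hence $Y'$ and $Y''$ have homogeneous components. By~\eqref{master}, if $\mu - \mu^H$ has no terms of excess at most $w$, then neither does $q^2 ( Y'' - \ep^H_2(y) )$.

\begin{lem}\label{transfer}
If $\beta \in \Delta^\tJ$ and $d(\beta) \ge 2$, then $Y'' - u^2 \ep_2^K(y)$ has no pole along $\beta$.
\end{lem}

\begin{proof}
Put $Z := \Phi(y)(Y,q)$ and $\tilde q := \Phi(q)(Y,q)$. Then $\mu^K(Z,\tilde q) = f$. By~\eqref{master} and uniqueness, we have
\[
Z = y + \tilde q\, \ep_1^K(y) + \tilde q^{\,2} \ep_2^K(y) + \cdots.
\]
By Proposition~\ref{poles}(1), $\ep_1^K(y)$ has no pole along $\beta$. The coefficients of $q$ give $Y' + \eta(y) = u\, \ep_1^K(y)$, so $Y'$ has no pole along $\beta$ either. The coefficients of $q^2$ in $Z - q^2 Y''$ and in $\tilde q$ are polynomials in $Y'$ over $\hS$. Comparing the coefficients of $q^2$ now gives the assertion.
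\end{proof}

\begin{prop}\label{four}
The flag manifolds of types $(C_n,n)$ with $n \ge 3$, $(D_4,2)$, $(F_4,1)$, and $(F_4,4)$ have no small quantum Chern character.
\end{prop}

\begin{proof}
We use the following data, where the last row defines $w$. In each case we have $w < N$ and $w < |W_\tJ \al|$.
\[
\begin{array}{c|cccc}
 & (C_n,n) & (D_4,2) & (F_4,1) & (F_4,4) \\ \hline
N & n+1 & 5 & 8 & 11 \\
\cox & 2n & 6 & 12 & 12 \\
|W_\tJ \al| & n & 8 & 8 & 8 \\
w & 2 & 4 & 4 & 4
\end{array}
\]

\emph{Step 1: invariant lifts.} For $k \in \{1,2,4\}$ with $k \le w$, we exhibit $U_k \in S_\tJ$ such that $U_k \equiv \theta_k(\al) \bmod \al$.

In type $(C_n,n)$, the set $\Delta^\tJ$ consists of the $2x_a$ and the $x_a + x_b$ ($a<b$), and $\al = 2x_n$. By~\eqref{theta}, we may take $U_k := p_k = \sum_a x_a^k$.

In the other three types there are pairwise orthogonal roots $x_0 = \varpi, x_1, x_2, x_3$ of equal length with $\al = (x_0 - x_1 - x_2 - x_3)/2$. The set $\Delta^\tJ$ consists of $x_0$, the eight roots $(x_0 \pm x_1 \pm x_2 \pm x_3)/2$, and, in type $F_4$, the six roots $\nu (x_0 \pm x_a)$. Here $\nu = 1/2$ for $(F_4,1)$ and $\nu = 1$ for $(F_4,4)$. We set $\nu = 0$ for $(D_4,2)$. With $1 \le a,b \le 3$ and $p_k := \sum_a x_a^k$, formula~\eqref{theta} gives
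\[
\theta_k(\al) \equiv p_k + 2 \nu^{k+1} \sum_{a<b} (x_a + x_b)^k \mod \al.
\]
Since $x_0 \equiv p_1$, the last sum is congruent to the invariant $\sigma_k$, where
\[
\sigma_1 := 2x_0, \quad \sigma_2 := x_0^2 + p_2, \quad \sigma_4 := x_0^4 + p_4 - \tfrac32 (x_0^2 - p_2)^2 + 6 \sum_{a<b} x_a^2 x_b^2.
\]
We take $U_k := p_k + 2 \nu^{k+1} \sigma_k$.

In all four types, put $u_0 := \exp ( - \sum_{k \le w} b_k U_k )$. Then $u_0 t_\al \equiv 1 \bmod \al$ in degrees $\le w$.

\emph{Step 2: normalization of $u$.} We claim that a homogeneous element $g \in S_\tJ \cap ( \ga + (\al) )$ of degree at most $w$ lies in $\ga$. No $f_k$ has degree three. After subtracting a linear combination of the $f_k$ of degree four, we may thus assume $g \in (f_1,\al)$. By invariance, $g \in (f_1,\beta)$ for every $\beta \in W_\tJ \al$. For two distinct such roots, $f_1, \beta, \beta'$ is a regular sequence, because $f_1$ is definite and $r \ge 3$. Hence $g$ is divisible modulo $f_1$ by the product of the roots in $W_\tJ \al$. Since $\deg g < |W_\tJ \al|$, we get $g \in (f_1)$, which proves the claim.

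Suppose now that $\Phi$ satisfies~\eqref{lift}. By Theorem~\ref{first}(2) and the claim, $u - u_0$ lies in $(f) S_\tJ$ in degrees $\le w$. Adding an element of $q \cdot (\mu^H)$ to $\Phi(q)$ preserves~\eqref{lift}. So we may assume
\begin{equation}\label{normal}
u = u_0 \qquad \text{in degrees} \le w.
\end{equation}

\emph{Step 3: type $(F_4,4)$.} The root $\beta := x_0 - x_1$ has $d(\beta) = 1$. By Theorem~\ref{free}, the module $E(\Psi)$ is generated in degrees at least $-N$. Also $\deg f_k \ge 6$ for $k \ge 2$. So Theorem~\ref{first}(1) shows that $\xi \in f_1 \widehat E(\Psi)$ in degrees $\le 4 - N$. The quadratic form $f_1$ is irreducible on $\{\beta = 0\}$, whereas $c_\beta^H$ and the denominators of residues involve only linear factors. By~\eqref{resxi}, we get $u t_\beta \equiv 1$ modulo $(\beta,f_1)$ in degrees $\le 4$. Taking logarithms and using~\eqref{normal}, we find $\theta_4(\beta) - U_4 \in (\beta,f_1)$. However, modulo $\beta$ we have
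\[
\theta_4(\beta) \equiv x_0^4 + \sum_{a = 2,3} \sum_{\pm} (x_0 \pm x_a)^4 + \sum_{\pm,\pm} \Bigl( \frac{\pm x_2 \pm x_3}{2} \Bigr)^4 \equiv U_4 + \frac94\, (x_2^2 - x_3^2)^2.
\]
The last term is not divisible by $f_1$ modulo $\beta$, a contradiction.

\emph{Step 4: the other three types.} Here the roots with $d(\beta) = 1$ form the orbit $W_\tJ \al$, and $\cox + w = 2N$. By~\eqref{resxi} and~\eqref{normal}, the components of $\xi$ of degree at most $w - N$ have no residue along these roots. So they lie in $E(\Delta_{\tJ,+})$. By Theorem~\ref{first}(1), and by Proposition~\ref{pure} for the ideal $\Delta_{\tJ,+}$, they lie in $\ga E(\Delta_{\tJ,+})$. Their values on the $y_m$ thus belong to $\ga \cap S_\tJ = (f) S_\tJ$. After adding suitable elements of $q \cdot (\mu^H)$ to the $\Phi(y_m)$, we may assume that these components vanish.

Consider a homogeneous component of $\Phi(\mu^K_k) - \mu^H_k$ of excess at most $w$. It is now divisible by $q^2$, and its degree is at most $\cox + w = \deg q^2$. So it is a scalar multiple of $q^2$. It also lies in the homogeneous ideal $(\mu^H)$, which does not contain $q^2$. Hence it is zero.

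It follows that $q^2 ( Y'' - \ep_2^H(y) )$ has no terms of excess at most $w$. Let $d(\beta) = 2$. We take the entry of this tuple that corresponds to $\varpi$, multiply it by $\beta$, and restrict to $\{\beta = 0\}$. By Lemma~\ref{transfer} and Proposition~\ref{poles}(2), the result is $2 q^2 ( u^2 t_\beta - 1 )\, c_\beta^H$. Therefore $u^2 t_\beta \equiv 1 \bmod \beta$ in degrees $\le w$. By~\eqref{normal}, this implies
\begin{equation}\label{conic}
\theta_w(\beta) \equiv 2 U_w \mod \beta.
\end{equation}

In type $(C_n,n)$, take $\beta = x_1 + x_2$. We have $\sum_{\gamma \in \Delta^\tJ} \gamma^3 = (n+4)\, p_3 + 3 p_1 p_2$. Applying $\partial_\beta/3$, we get $\theta_2(\beta) - 2U_2 \equiv 2(n+4)\, x_1^2 \bmod \beta$. This contradicts~\eqref{conic}.

In types $(D_4,2)$ and $(F_4,1)$, take $\beta = x_0$. At the point $(x_0,x_1,x_2,x_3) = (0,1,0,0)$, we have $\theta_4(\beta) = \frac12 + 4\nu^5$ and $2U_4 = 2 - 2\nu^5$. These differ for $\nu = 0$ and for $\nu = 1/2$, which again contradicts~\eqref{conic}.
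\end{proof}

\subsection{Construction of quantum Chern characters}

\begin{lem}\label{determinacy}
Let $F \in \Q[\varpi,q]$ be homogeneous, and let $m > \deg F$. Suppose that the ideal $( F, q \partial_\varpi F, q \partial_q F )$ contains all monomials of degree at least $m$. Let $F' \in \Q[\![\varpi,q]\!]$ have only terms of degree at least $m$. Then some automorphism of $\Q[\![\varpi,q]\!]$ preserves $(q)$, is the identity modulo $q$, and carries the ideal $(F + F')$ to $(F)$.
\end{lem}

\begin{proof}
Write the lowest component of $F'$ as $aF + b\, q \partial_\varpi F + c\, q \partial_q F$, with $a,b,c$ homogeneous. Substitute $\varpi \mapsto \varpi - bq$ and $q \mapsto q - cq$ in $F + F'$, and multiply by the unit $1-a$. The result is $F + F''$, where $F''$ starts in a higher degree than $F'$. We repeat this step, and the resulting compositions and products converge.
\end{proof}

\begin{prop}\label{exist}
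Projective spaces, quadrics of dimension at least three, and $G_2/P_2$ admit small quantum Chern characters.
\end{prop}

\begin{proof}
Projective spaces are treated in~\cite[Theorem~1.2]{KLS25}. For the quantum cohomology of quadrics we refer to~\cite{Bea95}.

\emph{Quadrics of odd dimension $n$.} We have $N = n$ and $QH(X) = \Q[\![\varpi,q]\!]/(F)$ with $F = \varpi^{n+1} - 4q\varpi$. By Lemma~\ref{gr}, we have $QK(X) = \Q[\![\varpi,q]\!]/(F + F')$, where $F'$ has only terms of degree at least $n+2$. The ideal in Lemma~\ref{determinacy} is $(\varpi^{n+1}, q\varpi, q^2)$, so that lemma applies with $m = n+2$.

\emph{Quadrics of even dimension $n$.} Again $N = n$. Let $\zeta$ span the primitive middle cohomology. The ring $QH(X)$ has the defining relations $\varpi \zeta = 0$ and $\zeta^2 = c\, ( \varpi^n - 4q )$, with $c \ne 0$. Hence
\[
QH(X) = \Q[\![\varpi,\zeta]\!]/(\varpi \zeta).
\]
An orthogonal reflection acts on the ring $QK(X)$, and its $(-1)$-eigenspace is $\Q[\![q]\!]\, \zeta$. Thus $\varpi \star \zeta = b\, \zeta$ for some $b \in q\, \Q[\![q]\!]$, and $x := \varpi - b$ satisfies $x \star \zeta = 0$.

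Let $\gm$ be the maximal ideal of $QK(X)$. By Lemma~\ref{gr}, the element $\zeta \star \zeta - c\, ( \varpi^{\star n} - 4q )$ has only terms of degree greater than $n$, so it lies in $q \gm$. Hence $q \in \gm^2$, and $x, \zeta$ generate $\gm$. We obtain a surjection $\Q[\![x,\zeta]\!]/(x\zeta) \to QK(X)$. By Lemma~\ref{gr}, neither $x$ nor $\zeta$ is nilpotent in $QK(X)$. So the kernel lies in both minimal primes $(x)$ and $(\zeta)$, and it is zero. The isomorphism given by $x \mapsto \varpi$ and $\zeta \mapsto \zeta$ commutes with the projections to $H^*(X)$, as required.

\emph{The variety $G_2/P_2$.} Here $N = 3$. Let $\delta$ be the short simple root. We take $y = (\varpi, \delta^2)$. We have $\al = (\varpi - 3\delta)/2$, and $\Delta^\tJ$ consists of
\[
(\varpi \pm 3\delta)/2 \ \ (d = 1), \qquad \varpi \ \ (d = 2), \qquad (\varpi \pm \delta)/2 \ \ (d = 3).
\]
Let $\Sigma_j$ be the Schubert class of degree $j$, so that $\Sigma_1 = \varpi$. By the quantum Chevalley formula~\cite{FW04}, the products $\varpi * \Sigma_j$ for $j = 1,\ldots,5$ are
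\[
3\Sigma_2, \qquad 2\Sigma_3 + q, \qquad 3\Sigma_4 + q\Sigma_1, \qquad \Sigma_5 + q\Sigma_2, \qquad q\Sigma_3 + 2q^2.
\]
Hence $QH(X) = \Q[\![\varpi,q]\!]/(F)$ with $F = \varpi^6 - 18 q \varpi^3 - 27 q^2$. The elements $\varpi^2 F$, $q \partial_\varpi F$, and $\varpi^2 q \partial_q F$ are linearly independent, so they span the polynomials of degree $8$. Together with $qF$ they generate $(\varpi^8, q\varpi^5, q^2\varpi^2, q^3)$. Thus Lemma~\ref{determinacy} applies with $m = 8$. It remains to remove the terms of degree $7$, which we do equivariantly.

By~\eqref{theta}, we have $\theta_1(\al) \equiv \delta \equiv \varpi/3 \bmod \al$. Put $u := 1 - \varpi/6$, so that $u t_\al \equiv 1 \bmod \al$ in degrees $\le 1$. Let $\eta$ be the component of $u v^K$ of degree $1 - N$. It is $W_\tJ$-invariant and has no residue along the two roots with $d = 1$. By~\eqref{saito}, it is a derivation of $S_\tJ$. Define an invertible substitution by $\Phi(q) := uq$ and $\Phi(y) := y + q\, \eta(y)$.

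By Lemma~\ref{gr}, the tuple $\Phi(\mu^K) - \mu^H$ has only terms of positive excess. By~\eqref{xi}, its part of excess one is divisible by $q^2$. Since $\deg f = (2,6)$, that part equals $(0, c\, q^2 \varpi)$ for some $c \in \Q$. By~\eqref{second}, the part of excess one in the first entry of $q^2 Y''$ is then
\[
- c\, q^2 \varpi\, \frac{\partial \varpi}{\partial f_2}, \qquad \text{a nonzero scalar times} \qquad \frac{c\, q^2 \varpi}{\prod_{\gamma \in \Delta^\tJ} \gamma}.
\]
But $Y''$ has no pole along a root with $d = 3$, by Lemma~\ref{transfer} and Proposition~\ref{poles}(1). Hence $c = 0$, and $\Phi(\mu^K) - \mu^H$ has only terms of excess at least two.

We use the first relation to eliminate $\delta^2$. This identifies $QK(X) \cong R/(\Phi(\mu^K))$ with $\Q[\![\varpi,q]\!]/(F + F')$, compatibly with the projections to $H^*(X)$, where $F'$ has only terms of degree at least $8$. Lemma~\ref{determinacy} completes the proof.
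\end{proof}

\begin{thm}\label{main}
Let $X$ be a flag manifold of Picard number one. Then $X$ admits a small quantum Chern character if and only if it is a projective space, a quadric, or $G_2/P_2$.
\end{thm}

\begin{proof}
Existence is Proposition~\ref{exist}. For the converse, note that the question depends only on the variety $X$. The variety of type $(B_n,n)$ is also of type $(D_{n+1},n+1)$, where $D_3 = A_3$, so we may assume that $X$ is not presented as $(B_n,n)$. The result now follows from Theorem~\ref{first}, Proposition~\ref{list}, and Proposition~\ref{four}, since $(C_2,2)$ is a quadric.
\end{proof}

\begin{thm}\label{fibers}
Let $X$ be any flag manifold that admits a small quantum Chern character. Then the fiber of each elementary contraction of $X$ is a projective space, a quadric, or of one of the types $(B_n,n)$, $(C_n,n)$, $(D_4,2)$, $(G_2,2)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{first} and Proposition~\ref{list}. A fiber of type $(F_4,1)$ or $(F_4,4)$ would be $X$ itself, which Proposition~\ref{four} excludes.
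\end{proof}

\section{Example: $X = \Gr(2,n)$}

For $\Gr(2,n)$ with $n \ge 4$, the obstruction can be read off from the known presentations. This gives a check that is independent of Section~2.

Let $x_1, x_2$ be the Chern roots of the dual tautological bundle. Let $e_j$ and $h_j$ be their elementary and complete symmetric polynomials. We have
\[
QH(X) = \Q[\![e_1,e_2]\!]/(h_{n-1}), \qquad q = -h_n.
\]
By~\cite{GK17,GMSZ22}, the relations of $QK(X)$ say that $(t - e^{-x_1})(t - e^{-x_2})$ divides $(1-t)^n + q\, e^{x_1 + x_2}\, t^2$. We put
\[
\tilde x_a := (1 - e^{-x_a})\, e^{2x_a/n} = x_a + \Bigl( \frac2n - \frac12 \Bigr) x_a^2 + \cdots \qquad (a = 1,2).
\]
In these coordinates the relations become
\[
QK(X) = \Q[\![e_1,e_2]\!]/( h_{n-1}(\tilde x_1, \tilde x_2) ), \qquad q = - e^{-x_1 - x_2}\, h_n(\tilde x_1, \tilde x_2).
\]
In particular, $\tilde x_a \mapsto x_a$ defines a ring isomorphism $QK(X) \cong QH(X)$ that preserves the ideal $(q)$. Its reduction modulo $q$ is not the Chern character.

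Suppose that $\varphi$ is a small quantum Chern character. Then $\varphi(e_j) - e_j$ is divisible by $q$ for $j = 1,2$. Replacing $e_j$ by $\varphi(e_j)$ thus changes $h_{n-1}(\tilde x_1, \tilde x_2)$ only in degrees at least $2n - 3 > n$. We have
\[
( x_1^2 \partial_{x_1} + x_2^2 \partial_{x_2} )\, h_{n-1} = n h_n - e_1 h_{n-1}.
\]
So the component of degree $n$ of the equation $\varphi ( h_{n-1}(\tilde x_1, \tilde x_2) ) = 0$ reads
\[
\Bigl( \frac n2 - 2 \Bigr) q = 0 \qquad \text{in } QH(X).
\]
This forces $n = 4$. It matches the proof of Proposition~\ref{list}, where the two constants $\kappa_c$ are $2$ and $n-2$.

\end{document}
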